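# A short proof that bounded ionads are complete and cocomplete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner showed, with sketched proofs, that the 2-category of bounded ionads is complete and cocomplete. We give a short, complete proof that treats all weights at once. It rests on one extension lemma and one counting argument, both of which serve for limits and for colimits.

## 1. Introduction

We use the definitions of Garner [3]. An *ionad* $X$ is a set $|X|$ of *points* together with a finite-limit-preserving comonad on $\mathbf{Set}^{|X|}$. Its coalgebras are called *opens*. They form a category $\mathcal OX$, with forgetful functor $U_X\colon\mathcal OX\to\mathbf{Set}^{|X|}$.

A *map* $f\colon X\to Y$ is a function $f\colon|X|\to|Y|$ together with a functor $f^*\colon\mathcal OY\to\mathcal OX$ such that
$$U_Xf^*=f^{-1}U_Y, \tag{1}$$
where $f^{-1}$ is precomposition with $f$. A *2-cell* $f\Rightarrow g$ is any natural transformation $f^*\Rightarrow g^*$.

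An ionad is *bounded* if its comonad preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$. This is one of the three equivalent forms of [3, Definition 3.7]. Bounded ionads form a 2-category $\mathbf{BIon}$.

**Theorem** (Garner [3, Theorems 6.2 and 6.3]). *The 2-category $\mathbf{BIon}$ has all small weighted limits and colimits.*

Limits and colimits are strict throughout: their universal properties are isomorphisms of categories.

### Previous work

The only proof of the full theorem known to me is Garner's, which has three parts.

- For colimits, he constructs coproducts, tensors and coequalisers separately. Coequalisers use the Makkai–Paré limit theorem for accessible categories [8], the special adjoint functor theorem and the comonadicity theorem.
- For conical limits, he shows that $\mathbf{BIon}$ is fibred over $\mathbf{Set}$, that the fibres are complete, and that reindexing is continuous. Completeness of the fibres uses a reflection of accessible functors into left exact ones.
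- For cotensors with the arrow category, he defines a special basis. The verifications of its flatness and of its universal property are omitted. The latter is said to take "considerable further effort".

Fairbanks, Carlson and Spivak [2] recently proved related results for a larger category. They show that comonads on $\mathbf{Set}$ and continuous maps form a complete category, and that the accessible ones form a cocomplete category. Ionads correspond to the comonads that also preserve pullbacks.

### What is new

The contribution is the proof, which combines two observations.

1. By (1), $f^*$ creates no new stalks. Keeping only the opens whose stalks are subsets of a fixed cardinal is therefore strictly 2-functorial. It turns a whole diagram of ionads into a diagram of small categories.
2. *Any* small category over $\mathbf{Set}^{|X|}$, flat or not, generates a bounded ionad. So these small categories can be glued by a plain colimit in $\mathbf{Cat}$, with no flatness to check afterwards.

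The accessible-category limit theorem, the adjoint functor theorem, the fibration argument and the separate construction of cotensors all become unnecessary. No result of [2] or [3] is used.

Several ingredients have precedents. The category underlying our 2-category $\mathbf{Sys}$ appears in [3, Remark 4.7], as does the one-dimensional form of Corollary 3 for flat functors. Its objects are analogous to Vickers's topological systems [9]. Arbitrary diagrams are viewed as subbases of comonads in [2]. Lemma 4 is a Löwenheim–Skolem argument of a kind familiar for coalgebras [1]. The reduction of 2-cells to 1-cells in Lemma 2 is the usual tensor argument [4].

### Standard facts

A functor *creates* a class of (co)limits if, for each diagram of that class in its domain, every (co)limit cone on the image diagram lifts to exactly one cone, and this lift is a (co)limit. We use the following facts.

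**(F1)** The forgetful functor of an ionad is faithful and creates small colimits and finite limits. For a comonad $I$ with comultiplication $\Delta$, every coalgebra structure $a\colon A\to IA$ is an equaliser of $\Delta_A$ and $Ia$. See [6, Chapter VI].

**(F2)** $\mathbf{Cat}$ has small weighted colimits [4]. Every small category $\mathcal C$ has a small free completion $\mathcal C\to\mathcal B$ under chosen finite limits, that is, a chosen terminal object and chosen pullbacks [5]. This means that each functor from $\mathcal C$ to a category with chosen finite limits extends uniquely to a *strict* functor on $\mathcal B$, one that preserves the choices.

**(F3)** Let $\mathcal B$ be small with finite limits, let $S$ be a set, and let $M\colon\mathcal B\to\mathbf{Set}^S$ preserve finite limits. Then the colimit-preserving extension $L\colon[\mathcal B^{\mathrm{op}},\mathbf{Set}]\to\mathbf{Set}^S$ of $M$ preserves finite limits. Its right adjoint is given by $RA=\mathbf{Set}^S(M-,A)$. See [7, Chapter VII].

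The universal properties in (F2) also hold for locally small targets, since any set of objects lies in a small full subcategory, which can be closed under chosen limits. We choose finite limits in $\mathbf{Set}$ once and use them pointwise in each $\mathbf{Set}^S$. Every $f^{-1}$ is then strict, and it preserves all limits and colimits.

The *size* of an object of $\mathbf{Set}^S$ is its total number of elements. We write $\mathbf{CAT}$ for the categories in a larger universe.

## 2. Systems

A *system* $X$ consists of a set $|X|$, a locally small category $\mathcal OX$ of *opens*, and an arbitrary functor $U_X\colon\mathcal OX\to\mathbf{Set}^{|X|}$. It is *small* if $\mathcal OX$ is small. Maps and 2-cells are defined exactly as for ionads. This gives a 2-category $\mathbf{Sys}$ containing $\mathbf{BIon}$ as a full sub-2-category.

The *stalk* of an open $A$ at a point $x$ is $A(x)=(U_XA)(x)$. Let $\mathbf 1$ be the system $(\{*\},\mathbf{Set},\mathrm{id})$. Each point $x$ gives a map $x\colon\mathbf 1\to X$ for which $x^*$ is the stalk functor. Equation (1) says that $x^*f^*=f(x)^*$ for all $x$.

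Limits and colimits of systems are formal. Let $D\colon J\to\mathbf{Sys}$ be a 2-functor with $J$ small. Taking opens gives a 2-functor $\mathcal OD\colon J^{\mathrm{op}}\to\mathbf{CAT}$.

**Lemma 1.**

1. *For each weight $W\colon J^{\mathrm{op}}\to\mathbf{Cat}$, the $W$-weighted colimit $Q$ of $D$ exists in $\mathbf{Sys}$.*
2. *Suppose that every $Dj$ is small. For each weight $W\colon J\to\mathbf{Cat}$, the $W$-weighted limit $P$ of $D$ exists in $\mathbf{Sys}$ and is small.*

*Proof.* (1) Let $\mathcal OQ$ be the category of 2-natural transformations $W\to\mathcal OD$ and modifications. Thus an open $A$ of $Q$ consists of opens $A_{j,w}$ of $Dj$, for $w\in Wj$, and morphisms $A_u\colon A_{j,w}\to A_{j,w'}$, for $u\colon w\to w'$. These data are functorial in $u$ and 2-natural in $j$.

Let $|Q|$ be the set of triples $(j,w,x)$ with $w\in Wj$ and $x\in|Dj|$, modulo the identifications
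$$(j,W(s)w',x)\sim(j',w',D(s)x)\qquad(s\colon j\to j').$$
Define stalks by $A([j,w,x])=A_{j,w}(x)$, and likewise for morphisms. They are well defined by (1) and the equation $A_{j,W(s)w'}=D(s)^*A_{j',w'}$.

A $W$-cocone with vertex $Y$ has two parts. Its functions on points amount to one function $c\colon|Q|\to|Y|$. Its functors and 2-cells amount to one functor $c^*\colon\mathcal OY\to\mathcal OQ$. Its legs satisfy (1) exactly when $(c,c^*)$ does. Since 2-cells involve only opens, modifications of cocones are natural transformations between the functors $c^*$. These correspondences are 2-natural in $Y$.

(2) Let $\mathcal OP$ be the $W$-weighted colimit of $\mathcal OD$ in $\mathbf{Cat}$. The functors and 2-cells of a $W$-cone $c$ with vertex $Z$ then amount to one functor $c^*\colon\mathcal OP\to\mathcal OZ$.

Let $|P|$ be the collection of cones with vertex $\mathbf 1$. It is a set because each category $\mathbf{Sys}(\mathbf 1,Dj)$ is small. Define the stalk functor at $p\in|P|$ to be $p^*\colon\mathcal OP\to\mathbf{Set}$.

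A cone $c$ with vertex $Z$ gives a map $(z\mapsto cz,\ c^*)\colon Z\to P$, since $(cz)^*=z^*c^*$. Conversely, let $(f,F)\colon Z\to P$ be a map. Then $F$ supplies the functors and 2-cells of a cone, and the legs of the cones $f(z)$ supply its functions on points. The equations $z^*F=f(z)^*$ show that each leg satisfies (1), and that the resulting cone $c$ has $cz=f(z)$. So the two constructions are mutually inverse. Again, modifications are natural transformations between the functors $c^*$, and the correspondences are 2-natural in $Z$. ∎

## 3. Every small system generates an ionad

Call $Z$ a *test system* if $U_Z$ is faithful and creates small colimits and finite limits. Every ionad is a test system, by (F1). Call a map $k\colon X\to Y$ a *weak equivalence* if
$$\mathbf{Sys}(Z,k)\colon\mathbf{Sys}(Z,X)\to\mathbf{Sys}(Z,Y)$$
is an isomorphism of categories for every test system $Z$.

The next lemma says that adjoining colimits or finite limits to the opens is invisible to test systems.

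**Lemma 2 (extension).** *Let $k\colon X\to Y$ be a map of systems that is the identity on points, and put $K=k^*$. Then $k$ is a weak equivalence in each of the following cases.*

*(a) $Y$ is small and $K$ is fully faithful. For each $A\in\mathcal OX$, the maps $U_Xg$, indexed by the objects $g\colon KB\to A$ of $K\downarrow A$, form a colimit cocone.*

*(b) $Y$ is small, $K$ is the free completion under chosen finite limits, and $U_X$ is strict.*

*(c) $L=U_Y$ has a right adjoint $R$, with unit $\eta$. The system $X$ consists of the coalgebras of $LR$, and $K$ is the comparison functor $B\mapsto(LB,L\eta_B)$.*

*Proof.* For a test system $Z$, let $Z'$ be the system whose points are $|Z|\sqcup|Z|$ and whose opens form the arrow category of $\mathcal OZ$, with $U_{Z'}(A\to B)=(U_ZA,U_ZB)$. It is a test system, since limits and colimits of arrows are computed on domains and codomains. A map out of $Z'$ is exactly a pair of maps out of $Z$ with a 2-cell between them. It therefore suffices to show that $\mathbf{Sys}(Z,k)$ is bijective on objects for every test system $Z$.

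Fix a map $(f,F)\colon Z\to Y$ and put $V=f^{-1}U_X$, so that $U_ZF=VK$. We need a unique functor $G\colon\mathcal OX\to\mathcal OZ$ with
$$U_ZG=V,\qquad GK=F.$$
Since $U_Z$ is faithful, $G$ is determined by its values on objects. Such values define a functor over $V$ as soon as each $Vh$ lifts to a morphism between them.

(a) The maps $Vg$ form a colimit cocone on the diagram $(B,g)\mapsto U_ZFB$. Let $(\gamma_g\colon FB\to GA)$ be its unique lift. For $h\colon A\to A'$, the cocone $(\gamma_{hg})$ induces a morphism $GA\to GA'$ over $Vh$.

If $A=KB_0$, each $g$ is $Kg'$ for a unique $g'$, and $(Fg')$ is a lift. Hence $GKB_0=FB_0$. Any other solution $G'$ gives a lift $(G'g)$, so $G'A=GA$.

(b) Choose finite limits in $\mathcal OZ$ by lifting the chosen ones in $\mathbf{Set}^{|Z|}$. By uniqueness of lifts, a functor $G$ is strict exactly when $U_ZG$ is. Since $V$ is strict, the only candidate is the strict extension $G$ of $F$. It satisfies $U_ZG=V$, because both sides are strict extensions of $VK$.

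(c) Let $(A,a)$ be a coalgebra. Then $a$ is a morphism $(A,a)\to KRA$ that equalises $K\eta_{RA}$ and $KRa$. By (F1), $V$ sends this fork to an equaliser. Let
$$G(A,a)\longrightarrow FRA\rightrightarrows FRLRA$$
be its unique lift to an equaliser of $F\eta_{RA}$ and $FRa$. For a coalgebra morphism $h$, the pair $(FRh,FRLRh)$ induces a morphism of these equalisers, which lies over $Vh$.

If $(A,a)=KB$, then $F\eta_B$ is a lift, by naturality of $\eta$. Hence $GKB=FB$. Any other solution $G'$ gives a lift $G'a$, so $G'(A,a)=G(A,a)$. ∎

**Corollary 3.** *For every small system $Y$ there are a bounded ionad $\langle Y\rangle$ and a weak equivalence $\langle Y\rangle\to Y$.*

*Proof.* Let $\mathcal B$ be the free completion of $\mathcal OY$ under chosen finite limits, and let $M\colon\mathcal B\to\mathbf{Set}^{|Y|}$ be the strict extension of $U_Y$. Take $L\dashv R$ as in (F3), choosing $L$ to equal $M$ on representables.

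The comonad $LR$ preserves finite limits. If $\lambda$ is a regular cardinal exceeding the size of every $MB$, then $R$ preserves $\lambda$-filtered colimits, and so does $LR$. Thus $LR$ defines a bounded ionad $\langle Y\rangle$. The three functors
$$\mathcal OY\longrightarrow\mathcal B\longrightarrow[\mathcal B^{\mathrm{op}},\mathbf{Set}]\longrightarrow\mathcal O\langle Y\rangle$$
over $\mathbf{Set}^{|Y|}$ fall under cases (b), (a) and (c) of Lemma 2, respectively. ∎

## 4. Small opens suffice

For a system $X$ and a cardinal $\kappa$, let $X_\kappa$ have the same points as $X$. Let its opens be the full subcategory of $\mathcal OX$ on the objects whose stalks are all subsets of $\kappa$.

By (1), every $f^*$ preserves these opens. Hence $X\mapsto X_\kappa$ is a 2-functor, and the inclusions of opens define a 2-natural map $r\colon X\to X_\kappa$.

**Lemma 4 (counting).** *Let $Q$ be a small weighted colimit in $\mathbf{Sys}$ of bounded ionads. For all sufficiently large $\kappa$, the system $Q_\kappa$ is small and $r\colon Q\to Q_\kappa$ is a weak equivalence. In particular, this holds for a single bounded ionad.*

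*Proof.* Use the notation of Lemma 1(1). Write $U=U_Q$, and let $I_j$ be the comonad of $Dj$. For an object or morphism $S$ of $\mathbf{Set}^{|Q|}$, write $S_{j,w}$ for its restriction along $x\mapsto[j,w,x]$. Thus $A_{j,w}$ is an $I_j$-coalgebra with underlying family $(UA)_{j,w}$. Each $I_j$ preserves injections, since it preserves finite limits.

Take $\kappa$ infinite and large enough that:

- there are at most $\kappa$ triples $(j,w,x)$;
- the categories $Wj$ have at most $\kappa$ arrows in total;
- every $I_j$ preserves $\kappa^+$-filtered colimits.

There is only a set of families with stalks contained in $\kappa$, and each underlies only a set of opens. So $Q_\kappa$ is small.

**Claim.** *Let $A\in\mathcal OQ$, and let $S\subseteq UA$ have size at most $\kappa$. There is a morphism $m\colon B\to A$ with $B\in\mathcal OQ_\kappa$ such that $Um$ is injective with image containing $S$, and every morphism into $A$ with image in $S$ factors through $m$.*

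To prove this, construct subfamilies $S=S^0\subseteq S^1\subseteq\cdots$ of $UA$, each of size at most $\kappa$, such that:

1. the coalgebra structure of each $A_{j,w}$ sends $S^n_{j,w}$ into $I_j(S^{n+1}_{j,w})$;
2. each $A_u\colon A_{j,w}\to A_{j,w'}$ sends $S^n_{j,w}$ into $S^{n+1}_{j,w'}$.

Read elementwise, these are at most $\kappa$ requirements on $S^{n+1}$. A requirement of the second kind is met by adding one element. A requirement of the first kind is met by adding at most $\kappa$ elements. Indeed, $(UA)_{j,w}$ is the $\kappa^+$-directed union of the $T_{j,w}$ with $T\subseteq UA$ of size at most $\kappa$, and $I_j$ preserves this union. So the construction is possible.

Choose an injection $m\colon N\to UA$ with image $\bigcup_nS^n$, where every stalk of $N$ is a subset of $\kappa$. By condition 1, each $N_{j,w}$ carries a unique coalgebra structure $B_{j,w}$ making $m_{j,w}$ a morphism. The coalgebra axioms follow by cancelling the injections $m_{j,w}$ and $I_jI_jm_{j,w}$. Cancelling $I_jm_{j,w}$ shows that every coalgebra morphism landing in the image of $m_{j,w}$ factors uniquely through it. In particular, by condition 2, each $A_u$ restricts to a morphism $B_u$.

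These data form an open $B$ of $Q$. On objects, $D(s)^*B_{j',w'}=B_{j,W(s)w'}$ by the uniqueness just noted, applied to the morphism $D(s)^*m_{j',w'}$. The remaining equations of functoriality and 2-naturality are equations between morphisms. They hold after composition with the injections $m_{j,w}$, because they hold for $A$ and the 2-cells of $D$ are natural transformations. So they hold for $B$.

Thus $m$ is a morphism $B\to A$. A morphism into $A$ with image in $S$ factors through $m$ componentwise, and the factors form a morphism of $\mathcal OQ$ by the same cancellation. This proves the claim.

By Lemma 2(a), it remains to show that for each open $A$ and point $p$ the canonical function
$$\operatorname*{colim}_{B\to A,\ B\in\mathcal OQ_\kappa}B(p)\longrightarrow A(p)$$
is bijective. For surjectivity, apply the claim to a single element.

For injectivity, suppose that $g_1(e_1)=g_2(e_2)$, where $g_i\colon B_i\to A$ with $B_i\in\mathcal OQ_\kappa$ and $e_i\in B_i(p)$. The union of the images of $g_1$ and $g_2$ has size at most $\kappa$, because $Q$ has at most $\kappa$ points. The claim gives factorisations $g_i=mh_i$. As $Um$ is injective, $h_1(e_1)=h_2(e_2)$. So $e_1$ and $e_2$ are identified in the colimit.

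A single bounded ionad is the colimit of a one-object diagram, which gives the last assertion. ∎

## 5. Proof of the theorem

Let $D\colon J\to\mathbf{BIon}$ be a small diagram.

**Limits.** Let $W\colon J\to\mathbf{Cat}$ be a weight. Choose $\kappa$ so that Lemma 4 applies to every $Dj$. By Lemma 1(2), the diagram $D_\kappa\colon j\mapsto(Dj)_\kappa$ has a small $W$-weighted limit $P$ in $\mathbf{Sys}$. For every ionad $Z$, we have 2-natural isomorphisms
$$
\begin{aligned}
\mathbf{Sys}(Z,\langle P\rangle)
&\cong\mathbf{Sys}(Z,P)&&\text{(Corollary 3)}\\
&\cong[J,\mathbf{CAT}]\big(W,\mathbf{Sys}(Z,D_\kappa-)\big)&&\text{(Lemma 1)}\\
&\cong[J,\mathbf{CAT}]\big(W,\mathbf{Sys}(Z,D-)\big)&&\text{(Lemma 4).}
\end{aligned}
$$
So the bounded ionad $\langle P\rangle$ is the required limit.

**Colimits.** Let $Q$ be a weighted colimit of $D$ in $\mathbf{Sys}$. It suffices to show that $Q$ is isomorphic to a bounded ionad.

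Choose $\kappa$ as in Lemma 4 and put $X=\langle Q_\kappa\rangle$. We have weak equivalences $X\to Q_\kappa\leftarrow Q$. Since $X$ is a test system, the first factors through the second by a map $c\colon X\to Q$, which is then also a weak equivalence.

The functor $\mathbf{Sys}(Z,c)$ is invertible for each $Z=Dj$, and hence for their colimit $Z=Q$. So there is $d\colon Q\to X$ with $cd=1_Q$. Then $cdc=c$, and invertibility of $\mathbf{Sys}(X,c)$ gives $dc=1_X$. Thus $Q\cong X$. ∎

**Remarks.** Both universal properties were proved against all ionads. So the inclusion of $\mathbf{BIon}$ into the 2-category of all ionads preserves small weighted limits and colimits.

The cotensor of $X$ with the arrow category $\mathbf 2$, whose verification is omitted in [3], is the case $J=1$, $W=\mathbf 2$ of the limit construction. Its points are the 2-cells $\alpha\colon x\Rightarrow y$ between points of $X$. It is generated by the category $\mathbf 2\times\mathcal OX_\kappa$, where the morphism $(0,A)\to(1,A)$ has stalk $\alpha_A\colon A(x)\to A(y)$ at $\alpha$.
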